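\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The sharp balance condition]{The sharp balance condition for transmission problems with rough dynamic interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a semilinear parabolic equation in $\Omega\subset\R^N$ with absorption $f(u)\sim c_f|u|^qu$ and a source $h(u)\sim c_h|u|^pu$ in a nonlocal dynamic condition on an interface of dimension $d\in(N-2,N)$. Gal and Warma obtained global solutions and exponential attractors when $q>2p$ and $d\ge N-1$. We show that on every Ahlfors regular interface the true threshold is $2p=(d-N+2)q$. There is an exponential attractor below this line and finite time blow-up above it. On the line both occur, depending on $c_h$. We also treat nonlinearities of arbitrary growth and interfaces without lower density bounds. Finally, on suitable snowflakes the critical line contains a third regime, in which all solutions are bounded but no attractor exists.
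\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the competition between absorption in a domain and a superlinear source on a rough interface inside it. The equation in the bulk is
\begin{equation}\label{p1}
\partial_tu-\operatorname{div}(\D\nabla u)+f(u)=0\quad\text{in }J\times(\Omega\setminus\Sigma),
\end{equation}
where $J=(0,T)$ and $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain. The matrix $\D=\D(x)$ is symmetric and measurable, with eigenvalues in $[d_0,d_1]\subset(0,\infty)$. Given a closed, possibly empty, set $\Gamma_D\subset\partial\Omega$, we require
\begin{equation}\label{p2}
u=0\ \text{ on }J\times\Gamma_D,\qquad \D\nabla u\cdot\mathbf n=0\ \text{ on }J\times(\partial\Omega\setminus\Gamma_D).
\end{equation}
The interface $\Sigma$ is a relatively closed subset of $\Omega$ of Lebesgue measure zero, which need not separate $\Omega$. It carries a nonzero finite Borel measure $\mu$ and the dynamic condition
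\begin{equation}\label{p3}
dN_{\D}(u)+\big(\partial_tu+\beta(x)u+\Theta_\Sigma(u)\big)\,d\mu=h(u)\,d\mu\quad\text{on }J\times\Sigma .
\end{equation}
Here $N_\D(u)$ is the generalized jump of the conormal derivative across $\Sigma$, and $0\le\beta\in L^\infty(\mu)$ satisfies $\int\beta\,d\mu>0$. The nonlocal operator is given by
\[
\langle\Theta_\Sigma(u),v\rangle=\iint K(x,y)(u(x)-u(y))(v(x)-v(y))\,d\mu(x)\,d\mu(y),
\]
where $K$ is symmetric and $0<K_0\le K(x,y)|x-y|^{d+2s}\le K_1$ for some $s\in(0,1)$. We assume throughout that $f,h\in C^1(\R)$ and that
\begin{equation}\label{upper}
\mu(B(x,r))\le C_\mu r^d\quad(x\in\R^N,\ r>0),\qquad N-2<d<N.
\end{equation}
The main example is the Hausdorff measure $\mu=\mathcal H^d|_\Sigma$. We call the interface \emph{Ahlfors regular} if in addition $\mu(B(x,r))\ge c_\mu r^d$ for $x\in\Sigma$ and $r\le1$, with $c_\mu>0$. The model nonlinearities satisfy
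\begin{equation}\label{power}
\lim_{|\tau|\to\infty}\frac{f(\tau)}{|\tau|^q\tau}=c_f,\qquad\lim_{|\tau|\to\infty}\frac{h(\tau)}{|\tau|^p\tau}=c_h,\qquad p,q,c_f,c_h>0.
\end{equation}

When the source acts on a smooth boundary, the dividing line between boundedness and blow-up is $q=2p$. Chipot, Fila and Quittner \cite{CFQ} proved this in one dimension, where they also found a single critical coefficient on the line. For higher dimensions see Rodr\'iguez-Bernal and Tajdine \cite{RT} and \cite{AMTR,Ar,AR}, and for dynamic boundary conditions see Gal \cite{Gal}. Dynamic conditions on Lipschitz interfaces are treated in \cite{EMR}, and problems with fractal interfaces or boundaries in \cite{GW2,La,LV}.

The closest work is that of Gal and Warma \cite{GW}, who introduced problem \eqref{p1}--\eqref{p3}. They proved global existence \cite[Theorem 3.7]{GW} and constructed exponential attractors \cite[Theorem 4.2]{GW} under an infinite family of balance inequalities. For polynomial nonlinearities their condition is $q>2p$, whatever the value of $d$. They also assume a bounded trace from $W^{1,1}$ to $L^1(\mu)$, which excludes $d<N-1$. Their blow-up corollary for polynomial nonlinearities is stated for $c_f<0$, so it does not decide whether $q>2p$ is needed.

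Our goal is to find the correct balance. It is governed by
\[
\theta:=\frac{d-N+2}{2}\in(0,1).
\]
For an Ahlfors regular interface, any $s\in(0,1)$ and nonlinearities as in \eqref{power}, there are constants $0<\kappa_-\le\kappa_+<\infty$, independent of $c_f$ and $c_h$, such that
\begin{equation}\label{summary}
\begin{aligned}
p<\theta q,\ \text{ or }\ p=\theta q\text{ and }c_h<\kappa_-c_f^\theta&\quad\Longrightarrow\quad\text{global solutions and an exponential attractor},\\
p>\theta q,\ \text{ or }\ p=\theta q\text{ and }c_h>\kappa_+c_f^\theta&\quad\Longrightarrow\quad\text{blow-up for all large positive data}.
\end{aligned}
\end{equation}
See Corollaries \ref{cor-att} and \ref{cor-blow}. On the von Koch snowflake, for instance, $q>2p$ is replaced by $q>(\log3/\log2)\,p$. We obtain \eqref{summary} as part of the following more general results.

\begin{itemize}
\item One balance inequality, with no growth restriction, gives global existence under \eqref{upper} alone. Together with dissipation in $L^2$ it gives an exponential attractor (Theorems \ref{global} and \ref{attractor}). This contains the two theorems of \cite{GW} quoted above.
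\item On Ahlfors regular interfaces this inequality is sharp up to a constant factor for polynomial growth (Theorem \ref{blow2}). Its exponent is also sharp for faster growth (Theorem \ref{blow1}).
\item For pure powers and every measure satisfying \eqref{upper}, an eigenvalue decides, up to a constant factor in $c_h$, whether an attractor exists (Theorem \ref{spectral}).
\item The gap between $\kappa_-$ and $\kappa_+$ cannot be closed in general. On suitable self-similar snowflakes there is a whole interval of coefficients for which all solutions are bounded but the set of equilibria is unbounded (Theorem \ref{window}).
\end{itemize}

The paper is organized as follows. Section \ref{sec2} collects trace inequalities and properties of the linear semigroup. Section \ref{sec3} treats global existence, Section \ref{sec4} attractors and Section \ref{sec5} blow-up. The snowflakes are constructed in Section \ref{sec6}.

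\section{The linear semigroup}\label{sec2}

\subsection{Functional framework}

Let $\eta=dx+\mu$ and $\X^r=L^r(\Omega,\eta)=L^r(\Omega)\times L^r(\Sigma,\mu)$, with norm $\|\cdot\|_r$. We use the trace theorem of Adams and Maz'ya \cite[Section 1.4]{Maz}. It states that if $1<r<N$ and $r>N-d$, or if $r=1$ and $d\ge N-1$, then
\begin{equation}\label{adams}
\|w\|_{L^{rd/(N-r)}(\mu)}\le C(N,d,r,C_\mu)\|\nabla w\|_{L^r(\R^N)},\qquad w\in C_c^\infty(\R^N).
\end{equation}
In particular, every $w\in W^{1,2}(\Omega)$ has a trace on $\Sigma$, which we also denote by $w$.

\begin{lemma}\label{trace}
Let $r\in[1,2]$ satisfy $r>N-d$ or $r=1=N-d$. If $O$ is an open ball of radius $\ell$, or if $O=\Omega$ and $0<\ell\le1$, then
\begin{equation}\label{tr}
\int_O|w|^rd\mu\le C\ell^{2\theta-2}\int_O\big(|w|^r+\ell^r|\nabla w|^r\big)dx,\qquad w\in W^{1,2}(O).
\end{equation}
The constant depends only on $N,d,r,C_\mu$ and, in the second case, on $\Omega$.
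\end{lemma}

\begin{proof}
For the unit ball, combine an extension operator, \eqref{adams} and H\"older's inequality. (If $r=N=2$, use \eqref{adams} with an exponent slightly below $2$.) Other balls follow by scaling, because $\ell^{-d}\mu(x+\ell\,\cdot)$ satisfies \eqref{upper} and $d-N=2\theta-2$. For $O=\Omega$, extend $w$ by Stein's operator, which is bounded on both $L^r$ and $W^{1,r}$, and sum over a covering by balls of radius $\ell$ with bounded overlap.
\end{proof}

Summing \eqref{upper} over dyadic annuli gives $\int\min\{1,|x-y|^2/L^2\}|x-y|^{-d-2s}d\mu(y)\le CL^{-2s}$. Hence, if $\phi:\Sigma\to[0,1]$ is $L^{-1}$-Lipschitz and vanishes outside a ball of radius $2L$, then
\begin{equation}\label{cutoff}
\langle\Theta_\Sigma(\phi),\phi\rangle\le CL^{d-2s}.
\end{equation}

\subsection{The form and its semigroup}

Let $W^{1,2}_{0,\Gamma_D}(\Omega)$ be the closure in $W^{1,2}(\Omega)$ of its elements that are continuous on $\overline\Omega$ and vanish on $\Gamma_D$. Set
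\begin{gather*}
V=\{u\in W^{1,2}_{0,\Gamma_D}(\Omega):\ \langle\Theta_\Sigma(u),u\rangle<\infty\},\\
\A(u,v)=\int_\Omega\D\nabla u\cdot\nabla v\,dx+\int_\Sigma\beta uv\,d\mu+\langle\Theta_\Sigma(u),v\rangle .
\end{gather*}
We use the same formula on $V+\R$. Under the extension property assumed in \cite[Sections 3--5]{GW}, this is the form used there, since $|\Sigma|=0$. Put $\gamma:=1+d/\theta>2$.

\begin{proposition}\label{semigroup}
The form $(\A,V)$ is a Dirichlet form on $\X^2$. With the norm $\A(u,u)^{1/2}$, the space $V$ embeds compactly in $\X^2$. If $A$ is the associated operator, then $e^{-tA}$ preserves positivity, is contractive on $\X^\infty$, and satisfies
\begin{equation}\label{ultra}
\|e^{-tA}v\|_\infty\le Ct^{-\gamma/(2r)}\|v\|_r\quad(2\le r<\infty),\qquad\|e^{-tA}v\|_V\le Ct^{-1/2}\|v\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
The argument is essentially that of \cite[Section 2]{GW}. Poincar\'e's inequality, \eqref{tr} and $\int\beta\,d\mu>0$ give $\|u\|^2_{W^{1,2}}\le C\A(u,u)$. Closedness follows from the continuity of the trace and Fatou's lemma. The domain contains $C_c^\infty(\Omega)$ and so is dense. Normal contractions map $V$ to itself and decrease each term of $\A$. Compactness follows from Rellich's theorem and \eqref{tr} with $r=2$ and small $\ell$. By \eqref{adams} and Sobolev's inequality, $V\hookrightarrow\X^{2\gamma/(\gamma-2)}$. This gives the first bound in \eqref{ultra} for $r=2$ by \cite[Theorem 2.4.2]{Dav}, and for $r>2$ by interpolation. The second bound follows from the spectral theorem.
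\end{proof}

\section{Well-posedness results}\label{sec3}

Let $F(u)$ equal $-f(u)$ on $\Omega\setminus\Sigma$ and $h(u)$ on $\Sigma$.

\begin{definition}\label{solution}
A \emph{strong solution} of \eqref{p1}--\eqref{p3} on $[0,T)$ with datum $u_0\in\X^\infty$ is a function
\[
u\in C([0,T);\X^2)\cap W^{1,2}_{\rm loc}((0,T);\X^2)\cap L^2_{\rm loc}((0,T);D(A)),
\]
with $\|u(t)\|_\infty$ locally bounded on $[0,T)$, such that $u(0)=u_0$ and, for a.e.\ $t$,
\begin{equation}\label{weak}
\int\partial_tu\,\xi\,d\eta+\A(u,\xi)=\int F(u)\xi\,d\eta\qquad\text{for all }\xi\in V.
\end{equation}
\end{definition}

Solutions in the sense of \cite[Definition 3.1]{GW} have these properties. We do not require continuity in $\X^\infty$ at $t=0$, which fails for discontinuous data. With $\bar f,\bar h$ the primitives of $f,h$ vanishing at $0$, the energy is
\[
E(u)=\tfrac12\A(u,u)+\int_\Omega\bar f(u)\,dx-\int_\Sigma\bar h(u)\,d\mu .
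\]

\begin{proposition}\label{local}
For each $u_0\in\X^\infty$ there is a unique maximal strong solution, defined on $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T_{\max}$. The function $E(u(t))$ is locally absolutely continuous for $t>0$, with derivative $-\|\partial_tu\|_2^2$. It is continuous at $t=0$ if $u_0\in V$.
\end{proposition}

\begin{proof}
Cut off $f$ and $h$ outside $[-R,R]$, where $R=\|u_0\|_\infty+1$. Then $F$ is bounded and Lipschitz on $\X^2$, so Duhamel's equation has a unique solution in $C([0,\infty);\X^2)$. It satisfies $\|u(t)\|_\infty\le\|u_0\|_\infty+C_Rt$. Thus the cut-off is inactive for a time depending only on $R$, and continuation gives the maximal solution and the alternative. The regularity and the energy identity are those of the linear equation $u'+Au=\varphi$ with $\varphi\in L^2(0,T;\X^2)$; see \cite[Th\'eor\`eme 3.6]{Br}.
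\end{proof}

\begin{lemma}\label{comparison}
Let $y$ have the regularity of a strong solution.

{\rm(a)} If $(y'+Ay)\sign y\le\rho$, where $\rho\ge0$ is bounded, then for $t\ge t_0$
\[
|y(t)|\le e^{-(t-t_0)A}|y(t_0)|+\int_{t_0}^te^{-(t-t')A}\rho(t')\,dt'.
\]

{\rm(b)} Let $z=y+c(t)$ with $0\le c\in C^1$. Suppose that \eqref{weak} holds for $z$ with ``$\ge$'' whenever $\xi\ge0$. Then every strong solution with $u_0\le z(0)$ satisfies $u\le z$. The symmetric statement holds for subsolutions with $c\le0$.
\end{lemma}

\begin{proof}
Note that $\A(w,w^+)\ge0$. In (a), let $z\ge0$ be the right-hand side and test the equation for $\pm y-z$ with $(\pm y-z)^+$. In (b), test with $(u-z)^+\in V$ and apply Gronwall's lemma.
\end{proof}

We now formulate the balance condition. Let $\nu=2$ if $d\ge N-1$, and $\nu=2/\theta$ otherwise. Given $m\ge1$ and $k\in C^1(\R)$ with $k\ge1$, put
\begin{equation}\label{P}
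b(\tau)=1+\frac{|\tau k'(\tau)|}{mk(\tau)},\qquad P(\tau)=C_*\,m^{1/\theta-1}\,k(\tau)^{1/\theta}\,b(\tau)^\nu ,
\end{equation}
where $C_*$ is the constant of Lemma \ref{key} below. The condition is that, for \emph{some} $m$ and $k$ and some $\Lambda\ge0$,
\begin{equation}\label{balance}
\frac{h(\tau)}\tau\le k(\tau)\quad\text{and}\quad P(\tau)\le\frac{f(\tau)}\tau+\Lambda\qquad\text{for all large }|\tau|.
\end{equation}

Our test functions are adapted to $k$. For $a\in\{0,\gamma\}$ let
\[
\bar k(\tau)=k(0)\exp\Big|\int_0^\tau\frac{|k'|}k\Big|\ge k(\tau),\qquad g(\tau)=|\tau|^{m-1}\tau\,\bar k(\tau)^a,\qquad W(\tau)=\tau g(\tau).
\]
Since $\tau\bar k'/\bar k=m(b-1)$, we have for $\tau\ne0$
\begin{equation}\label{gW}
g'\ge mW/\tau^2,\qquad|\tau W'|\le(2+\gamma)\,m\,b\,W.
\end{equation}
As $g$ is increasing and $g(0)=0$, every $u\in V\cap\X^\infty$ satisfies
\begin{equation}\label{Ag}
\A(u,g(u))\ge d_0\int_\Omega g'(u)|\nabla u|^2dx.
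\end{equation}

The next lemma replaces the $L^1$ Poincar\'e inequality used in \cite{Gal,GW,RT}. We apply \eqref{tr} at a different length scale on each level of $k(u)$, in the spirit of Maz'ya's truncation method \cite{Maz}.

\begin{lemma}\label{key}
There is $C_*\ge1$, depending only on $\Omega,d,C_\mu,d_0$, such that for all $m,k,a$ as above and all $u\in V\cap\X^\infty$,
\begin{equation}\label{K}
2\int_\Sigma k(u)W(u)\,d\mu\le\frac12\A(u,g(u))+\frac12\int_\Omega P(u)W(u)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=1$ if $d\ge N-1$, and $r=2/(1+\theta)$ otherwise. Then Lemma \ref{trace} applies and $\nu=2r/(2-r)$. Fix $\chi\in C^1_c((-1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For integers $j\ge0$ set
\begin{equation}\label{psi}
\psi_j(\tau)=\chi(\log k(\tau)-j)\,W(\tau)^{1/r},\qquad E_j=\{x\in\Omega:|\log k(u(x))-j|<2\}.
\end{equation}
Each point lies in at most four of the sets $E_j$, and $\psi_j(u)$ and its gradient vanish a.e.\ outside $E_j$. By \eqref{gW}, $|\tau\psi_j'|\le CmbW^{1/r}$.

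Let $\varepsilon\in(0,1)$ and define $\ell_j\le1$ by $\ell_j^{2\theta}=\varepsilon/(me^j)$. Young's inequality gives $b^rX^r\le b^\nu+X^2$. We use it with $X=m\ell_j|\nabla u|/|u|$, taken to be $0$ where $u=0$. Together with \eqref{tr} and \eqref{gW}, it yields
\begin{align*}
e^j\int_\Sigma\psi_j(u)^rd\mu&\le Ce^j\ell_j^{2\theta-2}\int_{E_j}W(u)\Big(b(u)^\nu+m^2\ell_j^2\frac{|\nabla u|^2}{u^2}\Big)dx\\
&\le C\Big(\frac m\varepsilon\Big)^{1/\theta-1}\int_{E_j}k(u)^{1/\theta}b(u)^\nu W(u)\,dx+C\varepsilon\int_{E_j}g'(u)|\nabla u|^2dx.
\end{align*}
We have $kW\le\sum_je^{j+1}\psi_j^r$. Sum over $j$, use \eqref{Ag}, and choose first $\varepsilon$ small and then $C_*$ large.
\end{proof}

\begin{theorem}\label{global}
Assume \eqref{balance}. Then every strong solution is global. On bounded time intervals the solutions are bounded in $\X^\infty$, uniformly for $u_0$ in bounded subsets of $\X^\infty$.
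\end{theorem}

\begin{proof}
Let $G(\tau)=\int_0^\tau g$, so that $0\le G\le W$, and let $y_a(t)=\int G(u(t))\,d\eta$. By \eqref{balance}, $hg\le kW+C$ and $fg\ge(P-\Lambda)W-C$ on $\R$. Testing \eqref{weak} with $g(u)$ and adding \eqref{K}, we get
\begin{equation}\label{energy}
y_a'+\frac12\A(u,g(u))+\frac12\int_\Omega P(u)W(u)\,dx+\int_\Sigma k(u)W(u)\,d\mu\le\Lambda\int_\Omega W(u)\,dx+C.
\end{equation}
Note that $P\ge b^2\ge1$.

\smallskip\noindent\emph{Step 1 (The $\X^2$-bound).} For $a=0$ we have $y_0=\|u\|_{m+1}^{m+1}/(m+1)$, and \eqref{energy} gives
\begin{equation}\label{step1}
y_0'+\tfrac12y_0\le\Lambda(m+1)y_0+C.
\end{equation}
Hence $\|u(t)\|_2$ is bounded on bounded time intervals.

\smallskip\noindent\emph{Step 2 (Integrability of $k(u)$).} Let $a=\gamma$, and consider a time interval on which $\|u(t)\|_2\le R$. For $M>0$ the function $z=(W(u)-\max_{[-M,M]}W)^+$ vanishes outside a set of Lebesgue measure at most $R^2/M^2$. The embedding $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$, \eqref{gW} and Young's inequality give
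\[
\int_\Omega z\,dx\le C\Big(\frac RM\Big)^{2/N}\int_\Omega(z+|\nabla z|)\,dx\le C_m\Big(\frac RM\Big)^{2/N}\int_\Omega\big(P(u)W(u)+g'(u)|\nabla u|^2\big)dx.
\]
Taking $M$ large, we obtain $\Lambda\int_\Omega W(u)\le\frac12\A(u,g(u))+\frac14\int_\Omega P(u)W(u)+C_R$. Since $k^{\gamma+1}\le kW+C$, inequality \eqref{energy} becomes
\begin{equation}\label{step2}
y_\gamma'+\frac14y_\gamma+\frac12\int_\Sigma k(u)^{\gamma+1}d\mu\le C_R.
\end{equation}

\smallskip\noindent\emph{Step 3 (The $\X^\infty$-bound).} Let $Q=\Lambda$ on $\Omega\setminus\Sigma$ and $Q=k(u)$ on $\Sigma$. Then $F(u)\sign u\le Q|u|+C$. Let $I$ be an interval with $\|Q\|_{L^{\gamma+1}(I;\X^{\gamma+1})}\le R_1$. For $[t_0,t]\subset I$, \eqref{ultra} and H\"older's inequality yield
\[
\int_{t_0}^t\|e^{-(t-t')A}Q(t')\|_\infty\,dt'\le CR_1\Big(\int_{t_0}^t(t-t')^{-1/2}dt'\Big)^{\gamma/(\gamma+1)}.
\]
By Lemma \ref{comparison}(a), there is therefore $\delta=\delta(R_1)\in(0,1]$ such that, when $t-t_0\le\delta$,
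\begin{equation}\label{step3}
\|u(t)\|_\infty\le\big\|e^{-(t-t_0)A}|u(t_0)|\big\|_\infty+C+2^{-1-\gamma/4}\sup_{[t_0,t]}\|u\|_\infty.
\end{equation}
In particular, $\sup_{[t_0,t]}\|u\|_\infty\le2\|u(t_0)\|_\infty+2C$. By Steps 1 and 2 we may take $I=[0,\min\{T,T_{\max}\})$ for any $T<\infty$, with $R_1$ depending only on $T$ and $\|u_0\|_\infty$. Finitely many iterations bound $u$ on $I$, and Proposition \ref{local} gives $T_{\max}=\infty$.
\end{proof}

\begin{remark}\label{contains}
Theorem \ref{global} contains \cite[Theorem 3.7]{GW}. There $\mu=\mathcal H^d|_\Sigma$, and the trace is assumed bounded from $W^{1,1}$ to $L^1(\mu)$. Testing this with cut-off functions gives $\mu(B(x,r))\le Cr^{N-1}$, so $d\ge N-1$ by the mass distribution principle. Thus $\theta\ge1/2$ and $\nu=2$. With $z=h(\tau)/\tau$, the balance condition of \cite{GW} gives constants $a_1,a_2>0$ and $L_m$ such that
\[
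\frac{a_2}m\big(\tau z'+(m+1)z\big)^2\le\frac{f(\tau)}\tau-a_1z+L_m\qquad\text{for all }m\ge1\text{ and all large }|\tau|.
\]
For $m\ge2$ let $R_m=f/\tau+a_1|z|+\max\{L_1,L_m\}\ge0$. Comparing the inequalities for $1$ and $m$, we get $z^2\le16R_m/(ma_2)$, and hence $R_m\le2f/\tau+C_m$. It follows that $f/\tau$ is bounded below, that $z^2\le\varepsilon f/\tau+C_\varepsilon$ for every $\varepsilon>0$, and that $(\tau z')^2\le C_0f/\tau+C$ for a fixed $C_0$. Take $k=\sqrt{1+z^2}$ for large $|\tau|$. Then
\[
P=\frac{C_*}m(mk)^{1/\theta-2}(mk+|\tau k'|)^2\le2C_*\Big(m(1+z^2)+\frac{(\tau z')^2}m\Big).
\]
Choosing $m$ large and then $\varepsilon$ small gives \eqref{balance}. The case in which $h/\tau$ and $-f/\tau$ are bounded above for large $|\tau|$ corresponds to a constant $k$.
\end{remark}

\section{Finite dimensional attractors}\label{sec4}

When all solutions are global we write $S(t)u_0=u(t)$. We call the problem \emph{dissipative} if, in addition, bounded subsets of $\X^\infty$ have bounded orbits and are absorbed by one fixed ball of $\X^\infty$. Let $\mathcal X=V\cap\X^\infty$.

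\begin{definition}
An \emph{exponential attractor} is a compact, positively invariant set $\mathcal M\subset\mathcal X$, of finite fractal dimension in $\mathcal X$, with the following property. There is $\rho>0$ such that every bounded set $\mathcal B\subset\X^\infty$ satisfies $\dist_{\mathcal X}(S(t)\mathcal B,\mathcal M)\le C_{\mathcal B}e^{-\rho t}$ for $t\ge1$, where $\dist_{\mathcal X}$ is the Hausdorff semidistance.
\end{definition}

If such a set exists, it contains a global attractor, which is then finite dimensional.

\begin{theorem}\label{attractor}
Assume \eqref{balance}. Suppose that some ball of $\X^2$ absorbs all bounded subsets of $\X^\infty$; this is automatic if $\Lambda=0$. Then the problem is dissipative and has an exponential attractor.
\end{theorem}

The additional inequality assumed in \cite[Theorem 4.2]{GW} produces such a ball; see the proof of \cite[Lemma 4.7]{GW}. By Remark \ref{contains}, that theorem is therefore a special case. We first record the standard part of the construction.

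\begin{lemma}\label{standard}
If the problem is dissipative, then it has an exponential attractor.
\end{lemma}

\begin{proof}
We use the following theorem from \cite{EMZ}. Let $H_1\subset H$ be Banach spaces with compact embedding, let $\mathbb B\subset H$ be closed and bounded, and let $\mathbb S:\mathbb B\to\mathbb B$ satisfy $\|\mathbb Su-\mathbb Sv\|_{H_1}\le C\|u-v\|_H$. Then there is a compact set $\mathcal M_0\subset\mathbb B$, of finite fractal dimension in $H$, such that $\mathbb S\mathcal M_0\subset\mathcal M_0$ and $\dist_H(\mathbb S^n\mathbb B,\mathcal M_0)$ decays exponentially.

On the orbit of a bounded set, $f$ and $h$ have a Lipschitz constant $L$. For two data $u_0,v_0$ in this set, Lemma \ref{comparison}(a) with $\rho=0$ gives $e^{-Lt}|S(t)u_0-S(t)v_0|\le e^{-tA}|u_0-v_0|$. With \eqref{ultra} and Duhamel's formula, we obtain for each $T>0$
\begin{equation}\label{smooth}
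\sup_{t\le T}\|S(t)u_0-S(t)v_0\|_2+\|S(T)u_0-S(T)v_0\|_{\mathcal X}\le C_T\|u_0-v_0\|_2 .
\end{equation}
Let $\mathbb B$ be a closed absorbing ball of $\X^\infty$; it is closed in $\X^2$. Choose $T$ with $S(t)\mathbb B\subset\mathbb B$ for $t\ge T$. The quoted theorem applies with $\mathbb S=S(T)$, $H=\X^2$ and $H_1=V$.

By \eqref{smooth}, $S(T)\mathbb B$ is bounded in $\mathcal X$. The energy identity then gives $\int_T^{2T}\|\partial_tu\|_2^2\,dt\le C$ for $u_0\in\mathbb B$. Thus $(t,u_0)\mapsto S(t)u_0$ is H\"older continuous from $[T,2T]\times(\mathbb B,\|\cdot\|_2)$ to $\X^2$. Composing with $S(T)$, we see that it is H\"older continuous from $[2T,3T]\times(\mathbb B,\|\cdot\|_2)$ to $\mathcal X$. Hence $\mathcal M=\bigcup_{2T\le t\le3T}S(t)\mathcal M_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractor}]
If $\Lambda=0$, the absorbing ball in $\X^2$ comes from \eqref{step1}. In either case let $R$ be its radius, and let $u_0$ range over a bounded set $\mathcal B\subset\X^\infty$. By Theorem \ref{global}, $y_\gamma$ is uniformly bounded at the time when $\mathcal B$ is absorbed. By \eqref{step2}, there is then $R_1$, independent of $\mathcal B$, with $\|Q\|_{L^{\gamma+1}(t,t+1;\X^{\gamma+1})}\le R_1$ for $t\ge t_{\mathcal B}$.

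Fix such a $t$, let $\delta=\delta(R_1)$, and put $Y=\sup_{0<t'\le\delta}(t')^{\gamma/4}\|u(t+t')\|_\infty<\infty$. Applying \eqref{step3} on $[t+t'/2,t+t']$ and using \eqref{ultra}, we get $Y\le CR+C+Y/2$. Thus $\|u(t+\delta)\|_\infty$ has a bound independent of $\mathcal B$. The problem is dissipative, and Lemma \ref{standard} applies.
\end{proof}

\begin{corollary}\label{cor-att}
Assume \eqref{power}, and let $\kappa_-=\frac12(C_*(1+p)^\nu)^{-\theta}$. If $p<\theta q$, or if $p=\theta q$ and $c_h<\kappa_-c_f^\theta$, then all solutions are global and bounded, and there is an exponential attractor.
\end{corollary}

\begin{proof}
Take $m=1$ and $k=1+2c_h(1+\tau^2)^{p/2}$. Then $b\le1+p$, and \eqref{balance} holds with $\Lambda=0$.
\end{proof}

Condition \eqref{upper} is only an upper bound, so it cannot determine the threshold by itself. For a general interface the threshold is given by the eigenvalue
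\[
\sigma(\lambda)=\inf\Big\{\A_\lambda(u):\ u\in V,\ \int_\Sigma u^2d\mu=1\Big\},\qquad\A_\lambda(u):=\A(u,u)+\lambda\int_\Omega u^2dx.
\]

\begin{theorem}\label{spectral}
Let $f=c_f|\tau|^q\tau$ and $h=c_h|\tau|^p\tau$ with $p,q,c_f,c_h>0$, and put
\[
\sigma_*=\liminf_{\lambda\to\infty}\lambda^{-p/q}\sigma(\lambda)\in[0,\infty].
\]
There is $C=C(N,d,p,q)$ such that the following assertions hold.

{\rm(a)} If $c_hc_f^{-p/q}<\sigma_*/C$, then the problem is dissipative and has an exponential attractor.

{\rm(b)} If $c_hc_f^{-p/q}>C\sigma_*$, then either some solution blows up or there is no bounded absorbing set in $\X^\infty$.
\end{theorem}

\begin{proof}
We start with an observation. Suppose that $\psi_j$ and $g$ are locally Lipschitz, vanish at $0$, and satisfy $\sum_j(\psi_j')^2\le C_0g'$ a.e. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_j(\psi_j(\tau_1)-\psi_j(\tau_2))^2\le C_0(\tau_1-\tau_2)(g(\tau_1)-g(\tau_2)).
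\end{equation}
Hence $\sum_j\A(\psi_j(u),\psi_j(u))\le C_0\A(u,g(u))$.

(a) Take $m=1$ and $k=1+c_h(1+\tau^2)^{p/2}$, and define $\psi_j$ by \eqref{psi} with $r=2$. Since $b\le1+p$, \eqref{gW} shows that the observation applies with $C_0=C_0(p,\gamma)$. Let $0<\sigma'<\sigma_*$, so that $\sigma(\lambda)\ge\sigma'\lambda^{p/q}$ for all $\lambda$ beyond some $\lambda_0>0$. With $\lambda_j=\lambda_0+(4C_0e^{j+1}/\sigma')^{q/p}$ we have $\sigma(\lambda_j)\ge4C_0e^{j+1}$. Therefore
\[
2\int_\Sigma k(u)W(u)\,d\mu\le\sum_j2e^{j+1}\int_\Sigma\psi_j(u)^2d\mu\le\frac1{2C_0}\sum_j\A_{\lambda_j}(\psi_j(u)).
\]
So \eqref{K} holds with the new function $P=1+C_1\big(\lambda_0+(k/\sigma')^{q/p}\big)$, where $C_1=C_1(p,q,\gamma)$. If $C_1(c_h/\sigma')^{q/p}<c_f$, then \eqref{balance} holds for this $P$ with $\Lambda=0$. When $\Lambda=0$, the proofs of Theorems \ref{global} and \ref{attractor} use $P$ only through \eqref{balance}, \eqref{K} and $P\ge1$. This proves (a).

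(b) Let $\sigma'>\sigma_*$. There are arbitrarily large $M$ such that, with $\lambda=c_fM^q$, some $0\le\varphi\in V$ satisfies $\A_\lambda(\varphi)<\sigma'\lambda^{p/q}\int\varphi^2d\mu$. For $j\in\mathbb Z$ let $\varphi_j=\min\{(\varphi-2^j)^+,2^j\}$. Then
\[
\sum_j\A_\lambda(\varphi_j)\le\A_\lambda(\varphi),\qquad\int_\Sigma\varphi^2d\mu\le16\sum_j4^j\mu(\{\varphi_j=2^j\}),
\]
the first inequality by \eqref{CS} with $g(\tau)=\tau$. Hence one of the functions $\phi=2^{-j}\varphi_j$ satisfies
\[
0\le\phi\le1,\qquad\A_\lambda(\phi)<16\sigma'c_f^{p/q}M^p\mu(\{\phi=1\}).
\]
Replace $h$ by $h_M(\tau)=c_h((\tau-M/2)^+)^{p+1}$, and let $E_M$ be the corresponding energy. Then
\[
E_M(M\phi)\le\frac{M^2}2\A_\lambda(\phi)-\frac{c_h(M/2)^{p+2}}{p+2}\mu(\{\phi=1\})<0,
\]
provided that $c_hc_f^{-p/q}\ge2^{p+5}(p+2)\sigma'$. The solution $u_M$ of the modified problem with datum $M\phi$ keeps negative energy, so $\|u_M(t)\|_\infty>M/2$ as long as it exists. By Lemma \ref{comparison}(b), the solution $u$ of the original problem with the same datum satisfies $u\ge u_M\ge0$. Thus either $u$ blows up or $\|u(t)\|_\infty>M/2$ for all $t$. Since $M$ is arbitrarily large, (b) follows.
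\end{proof}

\begin{remark}
By \eqref{tr}, $\sigma(\lambda)\ge c\lambda^\theta$ for $\lambda\ge1$. Suppose that $\mu=\mathcal H^d|_\Sigma$ and $s\le\theta$. The upper $d$-density of $\mu$ is positive $\mu$-a.e.\ \cite[Theorem 6.2]{Mat}, so $\mu(B(x_0,\ell_i))\ge c\ell_i^d$ for some $x_0\in\Sigma$ and some $\ell_i\to0$. Cut-off functions and \eqref{cutoff} give $\sigma(\ell_i^{-2})\le C\ell_i^{-2\theta}$. In this case $p=\theta q$ is therefore the exact threshold for the existence of an attractor, with no lower regularity assumption.
\end{remark}

\section{Blow-up results}\label{sec5}

In the range $\theta q\le p<q$ the absorption has the higher power, and the usual concavity argument does not apply. We use instead test functions that decrease in $u$ and concentrate near $\Sigma$.

In this section $k\in C^1(\R)$ is nondecreasing, $k\ge1$, and $k(\tau)\ge\tau^\varepsilon$ for some $\varepsilon>0$ and all large $\tau$. The hypotheses have the form
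\begin{equation}\label{reverse}
h(\tau)\ge\kappa\,\tau k(\tau),\qquad f(\tau)\le\tau k(\tau)^\alpha\qquad\text{for all large }\tau>0,
\end{equation}
with $\kappa,\alpha>0$. They imply that, for some $C_1>0$ and all $\tau\ge-1$,
\begin{equation}\label{reverse2}
h(\tau)\ge(\tau+2)\Big(\frac\kappa2k(\tau)-C_1\Big),\qquad f(\tau)\le(\tau+2)\big(k(\tau)^\alpha+C_1\big).
\end{equation}
Let $1/t_*=1+\max_{[-1,0]}(|f|+|h|)$. Then $-t/t_*$ is a subsolution on $[0,t_*]$. So if $u_0\ge0$,
\[
v:=u+2\ge1\qquad\text{for }0\le t<\min\{t_*,T_{\max}\}.
\]
All computations below take place on this time interval. The first result allows arbitrary growth.

\begin{theorem}\label{blow1}
Suppose that $\overline\Sigma\cap\Gamma_D=\emptyset$ and that $\Sigma$ has upper box dimension at most $d$. Let \eqref{reverse} hold with $\kappa=1$ and some $\alpha<1/\theta$. Then there is $M_0$ such that every solution with $u_0\ge M_0$ blows up in finite time.
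\end{theorem}

\begin{proof}
We may assume $\alpha\ge1$. Choose $b\in(\alpha\theta,1)$, and then $a\in(2\theta,2)$ so close to $2\theta$ that $a(\alpha/b-1)<2-2\theta$. Let $\delta(x)$ be a positive multiple of $\dist(x,\Sigma)$ with $\delta\ge2$ on $\Gamma_D$. The assumption on the box dimension gives $\delta^{-t}\in L^1(\Omega)$ for every $t<N-d=2-2\theta$. In particular, $\psi=\delta^{a/2}$ belongs to $W^{1,2}(\Omega)\cap C(\overline\Omega)$. Define
\[
Y(t)=\int\int_{u(t,x)}^\infty\Big[\big(k(\tau)^{-b/2}-\psi(x)\big)^+\Big]^2\frac{d\tau}{\tau+2}\,d\eta(x),\qquad\zeta=\big(k(u)^{-b/2}-\psi\big)^+,\qquad\xi=\frac{\zeta^2}v.
\]
The function $\xi\in W^{1,2}(\Omega)$ vanishes near $\Gamma_D$. On $\Sigma$ it equals $k(u)^{-b}/v$, a decreasing Lipschitz function of $u$. Hence $\xi\in V$ and $\langle\Theta_\Sigma(u),\xi\rangle\le0$. By \eqref{weak},
\[
Y'=\A(u,\xi)+\int_\Omega f(u)\xi\,dx-\int_\Sigma h(u)\xi\,d\mu .
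\]
Since $k'\ge0$,
\[
\D\nabla u\cdot\nabla\xi\le-\frac{\zeta^2}{v^2}\D\nabla u\cdot\nabla u-\frac{2\zeta}v\D\nabla u\cdot\nabla\psi\le\D\nabla\psi\cdot\nabla\psi .
\]
Where $\zeta>0$ we have $k(u)^b<\delta^{-a}$. So \eqref{reverse2} gives $f(u)\xi\le C_1+\delta^{-a(\alpha/b-1)}$, which is integrable. Also $\beta u\xi\le\beta$. We conclude that
\[
Y'\le C_2-\frac12\int_\Sigma k(u)^{1-b}d\mu ,
\]
with $C_2$ independent of the solution.

Fix $M>0$ with $\frac14\mu(\Sigma)k(M)^{1-b}\ge C_2+1$, and put $Y_0=\frac12\mu(\Sigma)\int_M^\infty k(\tau)^{-b}(\tau+2)^{-1}d\tau$. Whenever $Y\le Y_0$ we have $\mu(\{u<M\})\le\mu(\Sigma)/2$, and hence $Y'\le-1$. If $M_0$ is large, then $Y(0)<\min\{Y_0,t_*\}$. As $Y\ge0$, this forces $T_{\max}\le Y(0)$.
\end{proof}

For example, let $f=\sinh(q\tau)$ and $h=\sinh(p\tau)$ on such an interface. If $p<\theta q$, Theorem \ref{attractor} applies with $k=\cosh(p\tau)$. If $p>\theta q$, Theorem \ref{blow1} applies with $k=1+e^{p'\tau}$, where $\theta q<p'<p$.

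The next theorem reaches the endpoint $\alpha=1/\theta$. The datum only has to be large on a small piece of the interface.

\begin{theorem}\label{blow2}
Let $x_0\in\Sigma$ and $B(x_0,r_0)\subset\Omega$. Suppose that $\mu(B(x,r))\ge c_\mu r^d$ for $0<r<r_0$ and $x\in\Sigma\cap B(x_0,r_0)$; if $s\le\theta$, this is needed only for $x=x_0$. Assume that $k(2\tau)\le C_kk(\tau)$ for large $\tau$. Then there are constants $\kappa^*$ and $Z_0$, depending only on $N,d,s,d_0,d_1,K_0,K_1,c_\mu,C_\mu,C_k$, with the following property.

Let \eqref{reverse} hold with $\alpha=1/\theta$ and $\kappa=\kappa^*$. If $M_0$ is large enough, then every solution with $u_0\ge0$ and with $u_0\ge M_0$ $\mu$-a.e.\ on $\Sigma\cap B(x_0,r_0)$ satisfies
\[
T_{\max}\le Z_0\sum_{j\ge1}\frac1{k(2^jM_0)}<\infty .
\]
\end{theorem}

\begin{proof}
We use a logarithmic estimate of Moser's type \cite{Mos} (see \cite{FK} for nonlocal forms) on a sequence of shrinking sets. Apart from $C_1$ in \eqref{reverse2}, constants depend only on the quantities listed in the theorem. The level $M$ is taken sufficiently large in terms of all the data of the problem, but independently of $u_0$.

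\smallskip\noindent\emph{Step 1 (Localization).} Put
\[
\lambda=k(M),\qquad\ell=\lambda^{-1/(2\theta)},\qquad L=\lambda^{-1/(2\max\{s,\theta\})}\ge\ell .
\]
We may assume $5L<r_0$ and $\lambda\ge C_1+\|\beta\|_{L^\infty(\mu)}$. Write $B_r=B(x_0,r)$ and $\chi_0(t)=\min\{1,(2-t)^+\}$, and let
\[
\phi(x)=\begin{cases}\chi_0(|x-x_0|/L)&\text{if }s\le\theta,\\ \chi_0(|x-x_0|/L)\,\chi_0(\dist(x,\Sigma)/\ell)&\text{if }s>\theta.\end{cases}
\]
In the first case $L=\ell$. In the second, the two density bounds show that an $\ell$-separated subset of $\Sigma\cap\overline{B_{4L}}$ has at most $C(L/\ell)^d$ points. So in both cases $|\supp\phi|\le CL^d\ell^{2-2\theta}$. Since $|\nabla\phi|\le2/\ell$ and $\lambda^{1/\theta}=\ell^{-2}$, this bound and \eqref{cutoff} give
\begin{equation}\label{cost}
\int_\Omega\big(|\nabla\phi|^2+\lambda^{1/\theta}\phi^2\big)dx+\langle\Theta_\Sigma(\phi),\phi\rangle\le C\lambda L^d .
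\end{equation}
The mass $a_M=\int\phi^2d\mu$ lies between $c_\mu L^d$ and $C_\mu(2L)^d$. Let $\pi_M=\phi^2\mu/a_M$. We denote the mean and variance with respect to this probability measure by $\mathbb E$ and $\Var$. Define
\[
w=\log^+\frac Mv,\qquad Z_M(t)=\frac1{a_M}\int\phi^2\,(w-1+e^{-w})\,d\eta .
\]
As $0\le w\le\log M$, the bulk contributes at most $C\ell^{2-2\theta}\log M$ to $Z_M$. This is at most $1$ for large $M$, because $k(M)\ge M^\varepsilon$. Thus
\begin{equation}\label{ZE}
|Z_M-\mathbb Ew|\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2 (The logarithmic estimate).} Let $\omega(v)=(1/v-1/M)^+$, so that $v\omega(v)=1-e^{-w}\in[0,1]$. The function $\xi=\phi^2\omega(v)$ belongs to $V$, and
\[
a_MZ_M'=\A(u,\xi)+\int_\Omega f(u)\xi\,dx-\int_\Sigma h(u)\xi\,d\mu .
\]
In the bulk,
\begin{align*}
\D\nabla u\cdot\nabla\xi&=-\phi^2\D\nabla w\cdot\nabla w-2\phi(1-e^{-w})\D\nabla w\cdot\nabla\phi\\
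&\le-\tfrac12\phi^2\D\nabla w\cdot\nabla w+2\D\nabla\phi\cdot\nabla\phi .
\end{align*}
For the nonlocal term we claim that, with subscripts denoting values at $x,y\in\Sigma$,
\begin{equation}\label{pointwise}
(v_x-v_y)(\xi_x-\xi_y)\le3(\phi_x-\phi_y)^2-\tfrac12\min\{\phi_x^2,\phi_y^2\}(w_x-w_y)^2 .
\end{equation}
Let $v_x\ge v_y$. The claim is trivial if $v_y\ge M$. If $v_y<M<v_x$, replacing $v_x$ by $M$ does not decrease the left side and leaves the right side unchanged. So assume $v_x\le M$, and put $X=(v_x-v_y)/\sqrt{v_xv_y}$. Then $X\ge|w_x-w_y|$ and $0\le(v_x-v_y)\omega(v_x)\le\min\{1,X\}$. The left side of \eqref{pointwise} equals
\[
(v_x-v_y)\omega(v_x)(\phi_x^2-\phi_y^2)-\phi_y^2X^2\le2X\phi_y|\phi_x-\phi_y|+(\phi_x-\phi_y)^2-\phi_y^2X^2,
\]
and Young's inequality proves the claim.

Since $u\le M$ where $\xi>0$, \eqref{reverse2} gives $f(u)\xi\le2\lambda^{1/\theta}\phi^2$. Collecting the terms and using \eqref{cost}, we find
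\begin{equation}\label{log}
a_MZ_M'\le C\lambda L^d-\frac12\mathcal D-\frac\kappa2\int_\Sigma\phi^2k(u)(1-e^{-w})\,d\mu ,
\end{equation}
where
\[
\mathcal D=d_0\int_\Omega\phi^2|\nabla w|^2dx+\iint K(x,y)\min\{\phi_x^2,\phi_y^2\}(w_x-w_y)^2d\mu(x)\,d\mu(y).
\]

\smallskip\noindent\emph{Step 3 (A weighted Poincar\'e inequality).} We show that $\mathcal D\ge c\lambda a_M\Var w$. If $s>\theta$, restrict the double integral to $y\in B_L$, and let $\bar w$ be the $\mu$-mean of $w$ on $B_L$. Jensen's inequality gives $\mathcal D\ge cL^{-2s}\int\phi^2|w-\bar w|^2d\mu$, and $L^{-2s}=\lambda$. If $s\le\theta$, let $\bar w$ be the Lebesgue mean of $w$ on $B_L$. By \eqref{tr} and Poincar\'e's inequality,
\[
\int_{B_r}|w-\bar w|^2d\mu\le\frac C\lambda\int_{B_r}|\nabla w|^2dx\qquad(L\le r\le2L).
\]
Since $\phi^2$ is an average of the indicator functions of these balls, we can integrate in $r$, as in \cite{DK}, to obtain the claim. In both cases \eqref{log} becomes
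\begin{equation}\label{ode}
Z_M'\le\lambda\,(C_2-c_2\Var w)-\frac\kappa2\,\mathbb E\big[k(u)(1-e^{-w})\big].
\end{equation}

\smallskip\noindent\emph{Step 4 (Passing to the next level).} The doubling of $k$ gives $\pi_{2M}\le C_3\pi_M$. Doubling $M$ increases $w$ by at most $\log2$. So \eqref{ZE} shows that
\begin{equation}\label{jump}
Z_M(t)\le4\quad\Longrightarrow\quad Z_{2M}(t)\le Z_0:=5C_3+2 .
\end{equation}
We claim that, for a suitable $\kappa=\kappa^*$ and a.e.\ $t$,
\begin{equation}\label{decay}
3\le Z_M(t)\le Z_0+1\quad\Longrightarrow\quad Z_M'(t)\le-k(M).
\end{equation}
This is clear from \eqref{ode} if $\Var w\ge(C_2+1)/c_2$. Otherwise \eqref{ZE} gives $\mathbb Ew\ge2$ and $\mathbb Ew^2\le H:=(Z_0+2)^2+(C_2+1)/c_2$. With $U=\{1\le w\le2H\}$ we then have
\[
2\le\mathbb Ew\le1+2H\pi_M(U)+\frac{\mathbb Ew^2}{2H},\qquad\text{so that}\qquad\pi_M(U)\ge\frac1{4H}.
\]
On $U$ we have $1-e^{-w}\ge1/2$ and $u\ge Me^{-2H}/2$. By doubling, $k(u)\ge c_3\lambda$ there. So the last term of \eqref{ode} is at most $-\kappa c_3\lambda/(16H)$, and \eqref{decay} holds with $\kappa^*=16H(C_2+1)/c_3$.

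\smallskip\noindent\emph{Step 5 (Iteration).} Let $M_j=2^jM_0$, with $M_0$ so large that $T_*:=Z_0\sum_{j\ge1}1/k(M_j)<t_*$. Suppose that $T_{\max}>T_*$. The assumption on $u_0$ and \eqref{ZE} give $Z_{M_0}(0)\le1$. By \eqref{jump} and \eqref{decay}, there are times $0=t_0\le t_1\le\dots\le T_*$ with $t_j-t_{j-1}\le Z_0/k(M_j)$ and $Z_{M_j}(t_j)\le4$. Then \eqref{ZE} gives $\|v(t_j)\|_\infty\ge e^{-5}M_j\to\infty$. This contradicts the boundedness of $u$ on $[0,T_*]$.
\end{proof}

\begin{corollary}\label{cor-blow}
Let the interface be Ahlfors regular and assume \eqref{power}. There is $\kappa_+<\infty$, independent of $c_f$ and $c_h$, with the following property. If $p>\theta q$, or if $p=\theta q$ and $c_h>\kappa_+c_f^\theta$, then all solutions with data as in Theorem \ref{blow2} blow up in finite time.
\end{corollary}

\begin{proof}
Apply Theorem \ref{blow2} with $k(\tau)=(2c_f\tau^q)^\theta$ for large $\tau$ and $C_k=2^{\theta q}$, and take $\kappa_+=2\kappa^*$.
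\end{proof}

\section{The critical line on snowflake interfaces}\label{sec6}

In this section $f=|\tau|^q\tau$ and $h=c|\tau|^p\tau$ with $p,q,c>0$. Let $c\le c'$. By Lemma \ref{comparison}(b), $|u|$ is bounded by the solution with coefficient $c'$ and constant datum $\|u_0\|_\infty$. Hence there are two thresholds $c_{\rm att}\le c_{\rm gl}$ in $[0,\infty]$. By Lemma \ref{standard}, an exponential attractor exists for $c<c_{\rm att}$, and there is none for $c>c_{\rm att}$. All solutions are global for $c<c_{\rm gl}$, and some blow up for $c>c_{\rm gl}$.

On an Ahlfors regular interface, \eqref{summary} says that both thresholds are infinite if $p<\theta q$, zero if $p>\theta q$, and finite and positive if $p=\theta q$. For the one-dimensional problem of \cite{CFQ} there is only one critical coefficient. On a fractal interface, however, the ratio $c_{\rm gl}/c_{\rm att}$ can be arbitrarily large. A linear effect of a similar kind, the oscillation of Robin eigenvalues on Lipschitz domains, was found by Dietze and Pankrashkin \cite{DP}.

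\begin{theorem}\label{window}
Let $\Omega=B(0,3)\subset\R^2$, $\D=I$, $s<1/2$, $d\in(1,2)$ and $p=\theta q$. For every $R>1$ there are $c_0>0$ and a Jordan curve $\Sigma\subset\Omega$, made of three self-similar arcs, such that $\mu=\mathcal H^d|_\Sigma$ is Ahlfors regular and the following assertions hold for all $c\in[c_0,Rc_0]$.

{\rm(a)} Every solution is global and bounded in $\X^\infty$ on $[0,\infty)$.

{\rm(b)} The set of equilibria is unbounded in $\X^\infty$. In particular, there is no global attractor.
\end{theorem}

\begin{proof}
\emph{Step 1 (The curve).} We use a mixture of two Koch curves, of the kind considered in \cite{Cap}. Fix $\varepsilon>0$ such that $\rho_\pm=(e^{\pm\varepsilon}/4)^{1/d}\in(1/4,1/2)$. A Koch step of ratio $\rho$ replaces a segment by four segments of relative length $\rho$. Two lie at its ends, and the other two form a tent with base angle $\alpha(\rho)=\arccos\frac{1-2\rho}{2\rho}$. Start from an equilateral triangle of side $1$ centered at $0$, with tents pointing outwards. Perform blocks consisting of $n$ steps of ratio $\rho_+$ followed by $n$ steps of ratio $\rho_-$. Let $\Sigma$ be the limit curve, and let $r_j$ be the length of the segments after $j$ steps. Then
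\begin{equation}\label{density}
1\le4^jr_j^d\le e^{\varepsilon n}.
\end{equation}
Equality holds on the left at the end of each block, and on the right in the middle of each block.

On every segment erect, outwards, the isosceles triangle with base angles $\alpha(\rho_+)/2$. Since $\alpha(\rho_-)<\alpha(\rho_+)<\pi/2$, the four triangles of the next generation lie in their parent and meet only at the common endpoints of consecutive segments. So $\Sigma$ is a Jordan curve. Comparing areas, we see that a disc of radius $r_j$ meets at most $C$ of the $3\cdot4^j$ arcs of generation $j$. Here and below, $C$ is independent of $j$ and $n$.

By \eqref{density} and the mass distribution principle, $\mathfrak m:=\mathcal H^d(\Sigma)\in(0,\infty)$. The arcs of generation $j$ are congruent, so each has measure $\mathfrak m4^{-j}/3$. Hence $\mu$ is Ahlfors regular, and for all $x\in\R^2$
\begin{equation}\label{balls}
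\mu(B(x,r_j))\le C\mathfrak m4^{-j},\qquad\mu(B(x,r))\le C\mathfrak mr^d .
\end{equation}
In the next two steps $\ell=r_j$ and $M=\ell^{-2/q}$. As $\theta=d/2$, we have $M^p=\ell^{-d}$.

\smallskip\noindent\emph{Step 2 (Barriers).} Consider the truncated logarithmic potential
\[
v(x)=\frac1{2\pi}\int_0^\ell\Big(1-\frac{r^2}{\ell^2}\Big)\mu(B(x,r))\,\frac{dr}r,\qquad\text{which satisfies}\qquad-\Delta v=\mu-\frac{\mu(B(\cdot,\ell))}{\pi\ell^2}.
\]
It has compact support in $\Omega$. Since $r_i/r_{i+1}\le4$ and $d>1$, \eqref{balls} gives
\[
0\le v\le C\mathfrak m4^{-j},\qquad|\nabla v(x)|\le\frac1{2\pi}\int_{B(x,\ell)}\frac{d\mu(y)}{|x-y|}\le C\mathfrak m\ell^{d-1}.
\]
Thus $v\in V$. Because $s<1/2$, the integral $\int|x-y|^{1-d-2s}d\mu(y)$ is bounded in $x$. So for large $j$ we have $|\langle\Theta_\Sigma(v),\xi\rangle|\le\frac12\int\xi\,d\mu$ for all $0\le\xi\in V$.

Put $a=2c(2M)^{p+1}$ and $z=M+av$. There is $\kappa_1>0$, independent of $j$ and $n$, such that the inequality
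\begin{equation}\label{barrier}
c\,\mathfrak m\,M^p4^{-j}\le\kappa_1
\end{equation}
implies $av\le M$ and $a\mu(B(\cdot,\ell))\le\pi M$. In that case $M\le z\le2M$, and for $0\le\xi\in V$
\[
\A(z,\xi)\ge\frac a2\int_\Sigma\xi\,d\mu-M^{q+1}\int_\Omega\xi\,dx\ge\int F(z)\xi\,d\eta .
\]
So $z$ is a stationary supersolution and $-z$ is a stationary subsolution. By Lemma \ref{comparison}(b), $\|u_0\|_\infty\le M$ implies $\|u(t)\|_\infty\le2M$ for all $t$. In the middle of each block, $M^p4^{-j}=e^{-\varepsilon n}$. Hence (a) holds if $c\,\mathfrak m\le\kappa_1e^{\varepsilon n}$.

\smallskip\noindent\emph{Step 3 (Large equilibria).} Now let $j$ be the end of a block, so that $M^p=4^j$. The function $\phi=(1-\dist(\cdot,\Sigma)/\ell)^+$ equals $1$ on $\Sigma$, and $|\supp\phi|\le C4^j\ell^2$. Therefore
\[
E(M\phi)\le M^2\Big(C4^j+\int_\Sigma\beta\,d\mu-\frac{c\,\mathfrak m}{p+2}\,4^j\Big).
\]
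If $c\,\mathfrak m\ge\kappa_2:=(p+2)(C+1)$, this tends to $-\infty$ as $j\to\infty$.

Suppose that (a) holds as well. Then the solution with datum $M\phi$ is bounded in $\X^\infty$. By the energy identity it is bounded in $V$, and $\int_0^\infty\|\partial_tu\|_2^2\,dt<\infty$. Choose times $t_i\to\infty$ at which \eqref{weak} holds and $\|\partial_tu(t_i)\|_2\to0$. A subsequence of $u(t_i)$ converges, weakly in $V$ and strongly in $\X^2$, to a bounded equilibrium $u_*$. It satisfies
\[
-c\,\mathfrak m\|u_*\|_\infty^{p+2}\le E(u_*)\le E(M\phi),
\]
which proves (b).

Thus (a) and (b) hold whenever $\kappa_2\le c\,\mathfrak m\le\kappa_1e^{\varepsilon n}$. Since $\kappa_1$ and $\kappa_2$ do not depend on $n$, it remains to choose $n$ with $\kappa_1e^{\varepsilon n}\ge R\kappa_2$ and to set $c_0=\kappa_2/\mathfrak m$.
\end{proof}

\begin{remark}
The same construction shows that the geometric hypotheses of Section \ref{sec5} cannot simply be omitted. Let the $i$-th block consist of $n_i$ steps of each kind, where $n_i/(n_1+\dots+n_{i-1})\to\infty$. We still have $0<\mathcal H^d(\Sigma)<\infty$ and \eqref{balls}, and Step 2 produces barriers for any $p$ whenever \eqref{barrier} holds and $j$ is large. In the middle of the blocks $4^{-j}=r_j^{d_++o(1)}$, where $d_+=\log4/\log(1/\rho_+)>d$. So if $2p<d_+q$, then all solutions are bounded for every $c$. This range includes exponents $p>\theta q$.
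\end{remark}

\begin{remark}
We have not computed $c_{\rm att}$ and $c_{\rm gl}$ on the critical line. In particular, we do not know whether they differ for the classical von Koch snowflake.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMTR} F. Andreu, J. M. Maz\'on, J. Toledo and J. D. Rossi, \emph{Porous medium equation with absorption and a nonlinear boundary condition}, Nonlinear Anal. 49 (2002), 541--563.

\bibitem{Ar} J. M. Arrieta, \emph{On boundedness of solutions of reaction-diffusion equations with nonlinear boundary conditions}, Proc. Amer. Math. Soc. 136 (2008), 151--160.

\bibitem{AR} J. M. Arrieta and A. Rodr\'iguez-Bernal, \emph{Localization on the boundary of blow-up for reaction-diffusion equations with nonlinear boundary conditions}, Comm. Partial Differential Equations 29 (2004), 1127--1148.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

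\bibitem{Cap} R. Capitanelli, \emph{Robin boundary condition on scale irregular fractals}, Commun. Pure Appl. Anal. 9 (2010), 1221--1234.

\bibitem{CFQ} M. Chipot, M. Fila and P. Quittner, \emph{Stationary solutions, blow up and convergence to stationary solutions for semilinear parabolic equations with nonlinear boundary conditions}, Acta Math. Univ. Comenian. 60 (1991), 35--103.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DP} C. Dietze and K. Pankrashkin, \emph{Peculiar behavior of the principal Laplacian eigenvalue for large negative Robin parameters}, arXiv:2412.04061.

\bibitem{DK} B. Dyda and M. Kassmann, \emph{On weighted Poincar\'e inequalities}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 721--726.

\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 713--718.

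\bibitem{EMR} A. F. M. ter Elst, M. Meyries and J. Rehberg, \emph{Parabolic equations with dynamical boundary conditions and source terms on interfaces}, Ann. Mat. Pura Appl. 193 (2014), 1295--1318.

\bibitem{FK} M. Felsinger and M. Kassmann, \emph{Local regularity for parabolic nonlocal operators}, Comm. Partial Differential Equations 38 (2013), 1539--1573.

\bibitem{Gal} C. G. Gal, \emph{On a class of degenerate parabolic equations with dynamic boundary conditions}, J. Differential Equations 253 (2012), 126--166.

\bibitem{GW} C. G. Gal and M. Warma, \emph{Transmission problems with nonlocal boundary conditions and rough dynamic interfaces}, arXiv:1509.03133.

\bibitem{GW2} C. G. Gal and M. Warma, \emph{Long-term behavior of reaction-diffusion equations with nonlocal boundary conditions on rough domains}, arXiv:1503.05744.

\bibitem{La} M. R. Lancia, \emph{A transmission problem with a fractal interface}, Z. Anal. Anwend. 21 (2002), 113--133.

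\bibitem{LV} M. R. Lancia and A. V\'elez-Santiago, \emph{A priori estimates for general elliptic and parabolic boundary value problems over irregular domains}, arXiv:2602.07485.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Mos} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{RT} A. Rodr\'iguez-Bernal and A. Tajdine, \emph{Nonlinear balance for reaction-diffusion equations under nonlinear boundary conditions: dissipativity and blow-up}, J. Differential Equations 169 (2001), 332--372.

\end{thebibliography}

\end{document}
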